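\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\title{Self-joinings for 3-IETs via weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chaika and Eskin that almost every
exchange of three intervals is not 2-simple and has a Poulsen simplex of
self-joinings. Convexity and Baire category replace their inductive
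construction of ergodic joinings, and comparison with a rational rotation
replaces the flow on moduli space.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defin}
A \emph{self-joining} of a probability preserving system $(X,\lambda,T)$ is a
measure on $X\times X$ that is preserved by $T\times T$ and projects to
$\lambda$ in each coordinate.
\end{defin}

\begin{defin}
The system is \emph{2-simple} if each ergodic self-joining is either
$\lambda\times\lambda$ or is carried by the graph of a measurable map
$X\to X$.
\end{defin}

\begin{defin}
A metrizable Choquet simplex with more than one point is a \emph{Poulsen
simplex} if it is the closure of its set of extreme points.
\end{defin}

Up to affine homeomorphism there is just one such simplex \cite{LOS}.

\begin{defin}
The \emph{3-IET} with lengths $\ell_1,\ell_2,\ell_3>0$ is the map of
$[0,\ell_1+\ell_2+\ell_3)$ that reverses the order of three consecutive
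intervals of these lengths:
\[
Tx=\begin{cases}
x+\ell_2+\ell_3 & \text{if } x<\ell_1,\\
x+\ell_3-\ell_1 & \text{if } \ell_1\le x<\ell_1+\ell_2,\\
x-\ell_1-\ell_2 & \text{if } \ell_1+\ell_2\le x.
\end{cases}
\]
It preserves normalized Lebesgue measure $\lambda$.
\end{defin}

\begin{theorem}[Chaika--Eskin \cite{CE}]\label{thm:main}
For Lebesgue almost every $(\ell_1,\ell_2,\ell_3)$, the 3-IET $T$ is not
2-simple, and the set of self-joinings of $T$ is a Poulsen simplex.
\end{theorem}

The first assertion settled a question of Veech \cite[Question 4.9]{Veech}.
The purpose of this note is to give a simpler proof of both assertions.

Let $\Delta_n$ be the image of $\lambda$ under $x\mapsto(x,T^nx)$, called an
\emph{off-diagonal joining}. In Section~\ref{sec:cyclic} we show that if $T$ is
well approximated by cyclic permutations, then every self-joining is a limit of
convex combinations of the $\Delta_n$. In Section~\ref{sec:criterion} we assume
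that each midpoint $\frac12(\Delta_a+\Delta_b)$ is a limit of off-diagonal
joinings, along times of a specific form. The closure of $\{\Delta_n\}$ is then
convex. Since the $\Delta_n$ are ergodic, these two facts give the Poulsen
property without constructing any new ergodic joining. To rule out
2-simplicity, we apply Baire's theorem in a compact set of joinings that
contains no graph joining. In Section~\ref{sec:iet} we obtain both hypotheses
for almost every 3-IET from one lemma about rotations.

The only outside results used are the ergodic decomposition, Baire's theorem,
the ergodicity of maps induced by irrational rotations, and the fact that
almost every real number has unbounded partial quotients.

\runin{Context and earlier work:}
The division of the proof into three steps follows \cite{CE}. So does the
underlying mechanism: a single power of $T$ can imitate $T^a$ on half of the
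space and $T^b$ on the other half. Chaika and Eskin point out the resulting weak
limits $\frac12(\mathrm{Id}+T^k)$. To produce ergodic joinings, however, they
iterate the mechanism on $d$ joinings at once, prove convergence by a
contraction in the Hilbert metric, and prove ergodicity of the limit by
following its generic points. Chaika and Kra \cite{CK} adapt that construction
to a prime rank one system. Section~\ref{sec:criterion} replaces the
construction, and is the main contribution of this note. Our category argument
can be read as a soft version of the case $d=2$.

The result of Section~\ref{sec:cyclic} is a form of a theorem of King
\cite{King}, who also showed that the self-joinings of a Baire generic
transformation form a Poulsen simplex. We know his unpublished paper only
through \cite{CE,CK,JRR}, and do not claim priority over it for the convexity
observation. Ageev \cite{Ageev} showed that a Baire generic transformation is
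not simple. Approximating a 3-IET through rational rotations, by one cycle or
by two cycles whose lengths differ by one, is the method of Katok and Stepin
\cite{KS}. In Section~\ref{sec:iet} it takes the place of two tools used in
\cite{CE}: the diagonal flow on the space of marked tori, and Veech's theorem
that typical IETs are rigid rank one.

\section{Joinings of cyclically approximable maps are limits of averages of
powers}\label{sec:cyclic}

In this section and the next, $X=[0,\beta)$ with $0<\beta\le1$, $\lambda$ is
normalized Lebesgue measure, and $T$ is an ergodic $\lambda$-preserving
bijection of $X$ with finitely many discontinuities.

\runin{The simplex of self-joinings.}
We regard self-joinings as measures on the compact square $[0,\beta]^2$, with
the maximum metric. The weak-* topology on probability measures is given by the
Kantorovich--Rubinstein norm
\[
\|\nu\|=\sup\Big\{\Big|\int F\,d\nu\Big| : F \text{ is 1-Lipschitz and }
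|F|\le1\Big\}.
\]
The set $\cJ$ of self-joinings is convex. It is compact, because $T\times T$ is
continuous almost everywhere for any measure with marginals $\lambda$. Since
$T$ is ergodic, the ergodic components of a self-joining are self-joinings.
Thus, by existence and uniqueness of the ergodic decomposition, $\cJ$ is a
metrizable simplex whose extreme points are the ergodic self-joinings (see
\cite{Glasner}). Each $\Delta_n$ is ergodic, since $(T\times T,\Delta_n)$ is
isomorphic to $(T,\lambda)$.

\begin{defin}\label{def:cyclic}
We call $T$ \emph{cyclically approximable} if for every $\epsilon>0$ there are
an integer $h\ge1$, a measurable surjection $c:X\to\Z/h\Z$ whose fibers have
diameter at most $\epsilon$, and a set $G$ with $\lambda(G)\ge1-\epsilon$, such
that
\[
c(T^ix)=c(x)+i\qquad\text{for all } x\in G \text{ and } 0\le i<h.
\]
\end{defin}

\begin{prop}\label{prop:hull}
If $T$ is cyclically approximable, then $\cJ$ is the closed convex hull of
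$\{\Delta_n:n\in\Z\}$.
\end{prop}

This is King's theorem in the form we need. For other proofs of closely related
statements see \cite[Section 2]{CE} and \cite[Theorem 7.1]{JRR}.

\begin{proof}
Fix $\epsilon$ and take $h,c,G$ as in Definition~\ref{def:cyclic}. Choose a
point $z_i$ in each fiber $c^{-1}(i)$. For $n\in\Z/h\Z$ and $\sigma\in\cJ$ put
\[
\rho_n=\frac1h\sum_{i\in\Z/h\Z}\delta_{(z_i,z_{i+n})},\qquad
w_n(\sigma)=\sigma\{(x,y):c(y)-c(x)=n\}.
\]
If $x,y\in G$ and $0\le i<h$, then $(T^ix,T^iy)$ is within $\epsilon$ of
$(z_{c(x)+i},z_{c(y)+i})$. Hence
\[
\Big\|\frac1h\sum_{i=0}^{h-1}\delta_{(T^ix,T^iy)}-\rho_{c(y)-c(x)}\Big\|
\le\epsilon .
\]
Off $G\times G$, that is, on a set of $\sigma$-measure at most $2\epsilon$, the
left side is at most $2$. Integrating against the invariant measure $\sigma$
gives
\begin{equation}\label{eq:average}
\Big\|\sigma-\sum_n w_n(\sigma)\rho_n\Big\|\le5\epsilon
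\qquad\text{for every }\sigma\in\cJ.
\end{equation}
For $0\le n<h$ we have $w_n(\Delta_n)\ge\lambda(G)\ge1-\epsilon$, so
\eqref{eq:average} applied to $\Delta_n$ gives
$\|\Delta_n-\rho_n\|\le7\epsilon$. Therefore every $\sigma\in\cJ$ is within
$12\epsilon$ of the convex combination $\sum_{n=0}^{h-1}w_n(\sigma)\Delta_n$.
\end{proof}

\section{A criterion in terms of weak limits}\label{sec:criterion}

\begin{defin}
A sequence of integers $(h_k)$ is a \emph{halving sequence} for $T$ if
\begin{equation}\label{eq:halving}
\lim_{k\to\infty}\Delta_{a+(b-a)h_k}=\tfrac12(\Delta_a+\Delta_b)
\qquad\text{for all } a,b\in\Z.
\end{equation}
\end{defin}

\begin{prop}\label{prop:criterion}
Suppose that $T$ has a halving sequence. Then
\begin{enumerate}
\item[(a)] the closure of $\{\Delta_n:n\in\Z\}$ is convex;
\item[(b)] $T$ is not 2-simple.
\end{enumerate}
\end{prop}

For (b) we use the joinings
\[
\sigma_n=\tfrac12(\Delta_n+\Delta_{-n}),
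\]
which are carried by two graphs. By \eqref{eq:halving}, we can approximate
$\sigma_n$ by some $\sigma_m$ whose two ergodic components $\Delta_{\pm m}$ are
very close as measures, while the points $T^mx$ and $T^{-m}x$ remain apart on
average. The first property makes a generic limit of such joinings ergodic. The
second keeps every limit from being carried by one graph.

\subsection{Proof of Proposition~\ref{prop:criterion}}
We detect ergodicity with the sets
\[
Z_\epsilon=\big\{\tfrac12(\tau+\tau'):\tau,\tau'\in\cJ,\
\|\tau-\tau'\|\ge\epsilon\big\},\qquad\epsilon>0.
\]
These are the sets in the usual proof that extreme points form a $G_\delta$
(see \cite[Section 1]{Phelps}).

\begin{lemma}\label{lem:Z}
Each $Z_\epsilon$ is compact, and a self-joining that lies in none of the sets
$Z_{1/j}$, $j\ge1$, is ergodic. If $\|\Delta_m-\Delta_{-m}\|<\epsilon$, then
$\sigma_m\notin Z_\epsilon$.
\end{lemma}

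\begin{proof}
The set $Z_\epsilon$ is a continuous image of a compact subset of
$\cJ\times\cJ$. A non-ergodic self-joining is not extreme, so it is the
midpoint of two distinct elements of $\cJ$ and lies in some $Z_{1/j}$. Finally,
suppose $\sigma_m=\frac12(\tau+\tau')$ with $\tau,\tau'\in\cJ$. By uniqueness
of the ergodic decomposition, $\tau$ and $\tau'$ lie on the segment joining
$\Delta_m$ to $\Delta_{-m}$. Hence
$\|\tau-\tau'\|\le\|\Delta_m-\Delta_{-m}\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $W$ be the closure of $\{\Delta_n\}$. By \eqref{eq:halving}, $W$ contains
$\frac12(\Delta_a+\Delta_b)$ for all $a,b$. Taking limits, it contains the
midpoint of any two of its elements. Being closed, it is convex. This proves
(a).

For (b), put $t_k=2h_k-1$. The case $(a,b)=(-n,n)$ of \eqref{eq:halving} reads
\begin{equation}\label{eq:symmetric}
\Delta_{nt_k}\to\sigma_n\qquad\text{for all } n\in\Z.
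\end{equation}
We measure the separation of the two graphs carrying $\sigma_n$ by
\[
D(n)=\int(T^nx-T^{-n}x)^2\,d\lambda
=\int(x-y)^2\,d\Delta_{2n}=\int(x-y)^2\,d\Delta_{-2n}.
\]
Since $T$ is ergodic and $\lambda$ has no atoms, $T^2$ is not almost everywhere
the identity, so $D(1)>0$. Applying \eqref{eq:symmetric} to $2n$ gives
\begin{equation}\label{eq:D}
D(nt_k)\to\int(x-y)^2\,d\sigma_{2n}=D(n).
\end{equation}
Let $\cN=\{n\in\Z:D(n)>D(1)/2\}$, and let $Y\subset\cJ$ be the closure of
$\{\sigma_n:n\in\cN\}$. Then $Y$ is compact and contains $\sigma_1$.

\medskip\noindent
\textit{Step 1: No element of $Y$ is carried by a graph.}
Let $g$ be a continuous real function on $[0,\beta]$. The inequality
$\frac12(u^2+v^2)\ge\frac14(u-v)^2$, with $u=T^nx-g(x)$ and $v=T^{-n}x-g(x)$,
shows that $\int(y-g(x))^2\,d\sigma_n\ge D(n)/4$. Passing to limits,
\[
\int(y-g(x))^2\,d\sigma\ge D(1)/8\qquad\text{for all }\sigma\in Y.
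\]
If $\sigma\in Y$ were carried by the graph of $f:X\to X$, this would say that
$\int(f-g)^2\,d\lambda\ge D(1)/8$ for every continuous $g$. That is impossible,
because continuous functions are dense in $L^2(\lambda)$.

\medskip\noindent
\textit{Step 2: The ergodic elements of $Y$ are dense in $Y$.}
Fix $\epsilon>0$ and $n\in\cN$. By \eqref{eq:D}, $nt_k\in\cN$ for large $k$. By
\eqref{eq:symmetric}, both $\Delta_{nt_k}$ and $\Delta_{-nt_k}$ converge to
$\sigma_n=\sigma_{-n}$. Thus $\sigma_{nt_k}\to\sigma_n$, and by
Lemma~\ref{lem:Z} we have $\sigma_{nt_k}\in Y\setminus Z_\epsilon$ for large
$k$. So the relatively open set $Y\setminus Z_\epsilon$ is dense in $Y$. By
Baire's theorem $\bigcap_j(Y\setminus Z_{1/j})$ is dense in $Y$, and by
Lemma~\ref{lem:Z} its elements are ergodic.

\medskip
The joining $\sigma_1$ is carried by two graphs, so it is not
$\lambda\times\lambda$. By Step 2 some ergodic element of $Y$ is close enough
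to $\sigma_1$ to differ from $\lambda\times\lambda$. By Step 1 it is not
carried by a graph.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:iet}

Let $T$ be a 3-IET. Rescale it so that $\ell_1+2\ell_2+\ell_3=1$, and put
\[
\alpha=\ell_2+\ell_3,\qquad\beta=\ell_1+\ell_2+\ell_3.
\]
Then $T$ is the first return map to $X=[0,\beta)$ of the rotation
$x\mapsto x+\alpha$ of $\R/\Z$ (see \cite{KS}). Indeed, the first and third
intervals return in one step and the second returns in two. In particular $T$
is ergodic when $\alpha$ is irrational. The normalized lengths correspond
affinely to the points of the triangle $1-\beta<\alpha<\beta<1$, so it suffices
to treat almost every $(\alpha,\beta)$.

Write $\fp{x}$ for the fractional part of $x$. We use Fej\'er's lemma in the
following form. If $f\in L^1[0,1)$, $q_k\to\infty$, and $V_k\subset[0,1)$ are
intervals whose lengths tend to $v$, then
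\begin{equation}\label{eq:fejer}
\int_0^1 f(x)\,\chi_{V_k}(\fp{q_kx})\,dx\to v\int_0^1f(x)\,dx.
\end{equation}
This is clear for step functions and follows in general by approximation.

\begin{defin}\label{def:phase}
The pair $(\alpha,\beta)$ \emph{admits the phase} $\theta_0\in[0,1]$ if there
are reduced fractions $p_k/q_k$ with
\[
q_k\to\infty,\qquad q_k^2\,|\alpha-p_k/q_k|\to0,\qquad
\fp{q_k\beta}\to\theta_0.
\]
\end{defin}

\begin{lemma}\label{lem:phases}
Almost every $(\alpha,\beta)\in(0,1)^2$ admits the phases $\frac12$ and $1$.
\end{lemma}

\begin{proof}
Almost every $\alpha$ has unbounded partial quotients \cite{Khinchin}. For such
an $\alpha$, fix a subsequence $p_k/q_k$ of its convergents with
$q_k^2|\alpha-p_k/q_k|\to0$. Given an interval $V\subset[0,1)$ of positive
length and an index $k_0$, let $f$ be the indicator of the set of $\beta$ with
$\fp{q_k\beta}\notin V$ for all $k\ge k_0$. Then \eqref{eq:fejer} gives
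$\int f=0$. Letting $V$ range over intervals with rational endpoints, we see
that for almost every $\beta$ the sequence $\fp{q_k\beta}$ accumulates at every
point of $[0,1]$. The set of pairs admitting a given phase is Borel, so
Fubini's theorem completes the proof.
\end{proof}

\runin{The periodic model.}
Fix a reduced fraction $p/q$ with $q\beta>1$ and $q\beta\notin\Z$. Put
\[
\eta=q^2|\alpha-p/q|,\qquad\theta=\fp{q\beta},\qquad h=\lceil q\beta\rceil,
\qquad A=\{x\in X:\fp{qx}<\theta\}.
\]
The $h$ intervals $X\cap[j/q,(j+1)/q)$, $0\le j<h$, partition $X$. We call them
\emph{cells}. Let $S$ be the first return map to $X$ of the rotation by $p/q$.

Write a point of the circle as $(j+u)/q$ with $0\le j<q$ an integer and
$0\le u<1$. The rotation by $p/q$ fixes $u$ and moves $j$ along a single cycle
of length $q$. Since $q\beta=h-1+\theta$, the point lies in $X$ exactly when
$j<h$ if $u<\theta$, and exactly when $j<h-1$ if $u\ge\theta$. Therefore
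\begin{equation}\label{eq:periods}
S^h=\mathrm{id}\ \text{ on } A,\qquad
S^{h-1}=\mathrm{id}\ \text{ on } X\setminus A.
\end{equation}
Moreover, all $S$-orbits in $A$ visit the $h$ cells in the same cyclic order.
Numbering the cells in this order gives a map $c:X\to\Z/h\Z$ with
\begin{equation}\label{eq:cycle}
c(S^ix)=c(x)+i\qquad\text{for all } x\in A \text{ and } i\in\Z.
\end{equation}

\begin{lemma}\label{lem:shadow}
For each integer $L\ge1$ there is a set $E_L\subset X$ with
$\lambda(E_L)\le4L\eta/\beta$ such that $T^nx$ and $S^nx$ lie in the same cell
whenever $x\in X\setminus E_L$ and $|n|\le L(h-1)$.
\end{lemma}

\begin{proof}
Let $E_L$ be the set of $x\in X$ such that $qx$ is at distance at most $L\eta$
from $\Z\cup(\theta+\Z)$. It satisfies the measure bound. Let
$x\in X\setminus E_L$ and $|i|\le Lq$. On the circle, $x+i\alpha$ is at distance
at most $L\eta/q$ from $x+ip/q$, while $x+ip/q$ is at distance greater than
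$L\eta/q$ from $\frac1q\Z\cup\{\beta\}$. So these two points either lie in the
same cell or both lie outside $X$. Thus the two rotation orbits of $x$ visit
$X$ at the same times $|i|\le Lq$, and in the same cells. The rational orbit
makes at least $L(h-1)$ visits during $1\le i\le Lq$, and as many during
$-Lq\le i\le-1$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:verify}
Let $\alpha$ be irrational.
\begin{enumerate}
\item[(a)] If $(\alpha,\beta)$ admits the phase $1$, then $T$ is cyclically
approximable.
\item[(b)] If $(\alpha,\beta)$ admits the phase $\frac12$, then $T$ has a
halving sequence.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we use the periodic model for the fractions $p_k/q_k$ of
Definition~\ref{def:phase}, with $k$ large, and omit the index $k$. Thus
$q\to\infty$ and $\eta\to0$.

(a) Here $\theta\to1$. Put $G=A\setminus E_1$. By Lemma~\ref{lem:shadow} and
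\eqref{eq:cycle}, $c(T^ix)=c(x)+i$ for $x\in G$ and $0\le i<h$. The cells have
diameter at most $1/q\to0$, and
$\lambda(X\setminus G)\le(1-\theta+4\eta)/\beta\to0$.

(b) Here $\theta\to\frac12$. We show that the numbers $h=\lceil q\beta\rceil$
form a halving sequence. Fix $a,b\in\Z$ and put
\[
n=a+(b-a)h=b+(b-a)(h-1),\qquad L=|a|+2|b|+1.
\]
By \eqref{eq:periods}, $S^n=S^a$ on $A$ and $S^n=S^b$ on $X\setminus A$. Each
of $|a|,|b|,|n|$ is at most $L(h-1)$. So for $x\notin E_L$,
Lemma~\ref{lem:shadow} places $T^nx$ in the cell of $T^ax$ if $x\in A$, and in
the cell of $T^bx$ if $x\notin A$. For 1-Lipschitz $F$ with $|F|\le1$ it
follows that
\[
\Big|\int F\,d\Delta_n-\int_AF(x,T^ax)\,d\lambda
-\int_{X\setminus A}F(x,T^bx)\,d\lambda\Big|
\le\frac1q+\frac{8L\eta}{\beta}\to0.
\]
By \eqref{eq:fejer}, the integrals over $A$ and $X\setminus A$ tend to
$\frac12\int F\,d\Delta_a$ and $\frac12\int F\,d\Delta_b$ respectively. This is
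\eqref{eq:halving}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phases} and Proposition~\ref{prop:verify}, almost every 3-IET
is ergodic, is cyclically approximable and has a halving sequence. By
Proposition~\ref{prop:criterion}(b) it is not 2-simple. By
Proposition~\ref{prop:criterion}(a) the closure of $\{\Delta_n\}$ is convex, so
by Proposition~\ref{prop:hull} it is all of $\cJ$. The $\Delta_n$ are extreme
points of $\cJ$, and $\Delta_0\ne\Delta_1$. Hence $\cJ$ is a Poulsen simplex.
\end{proof}

\end{document}
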